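# A short proof of Ohta's strong instability theorem for the nonlinear Schrödinger equation with harmonic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohta proved that a ground state $\phi$ of the $L^2$-supercritical nonlinear Schrödinger equation with harmonic potential is unstable by blowup if $\partial_\lambda^2E(\phi^\lambda)|_{\lambda=1}\le0$, where $v^\lambda$ is the $L^2$-invariant dilation. We prove the full theorem by differentiating the quotient $(E(w^\lambda)-E(\phi))/\lambda^2$ twice. One monotonicity statement then supplies both the initial data and the virial estimate. The same argument proves the strong instability theorems of Fukaya and Ohta for inverse power potentials and double power nonlinearities.

## 1. Introduction

Let $N\ge1$ and $1+4/N<p<2^*-1$, where $2^*=2N/(N-2)$ for $N\ge3$ and $2^*=\infty$ for $N=1,2$. Consider

$$
i\partial_tu=-\Delta u+|x|^2u-|u|^{p-1}u \tag{1}
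$$

in the space $X=\{v\in H^1(\mathbb R^N):|x|v\in L^2(\mathbb R^N)\}$. Fix $\omega>-N$, and let $\phi\in X$ be the unique positive solution of

$$
-\Delta\phi+|x|^2\phi+\omega\phi-\phi^p=0. \tag{2}
$$

This is the setting of [10]; for uniqueness see the references given there, including [7, 8]. Write $\|\cdot\|_r$ for the $L^r$ norm, and put

$$
U(v)=\frac{\|v\|_{p+1}^{p+1}}{p+1},\qquad
E(v)=\frac12\|\nabla v\|_2^2+\frac12\|xv\|_2^2-U(v),\qquad
v^\lambda(x)=\lambda^{N/2}v(\lambda x).
$$

**Theorem 1** (Ohta [10]). *Assume that*

$$
\partial_\lambda^2E(\phi^\lambda)\big|_{\lambda=1}\le0. \tag{H}
$$

*Then for every $\lambda>1$ the solution of (1) with initial value $\phi^\lambda$ blows up in finite time. In particular, $e^{i\omega t}\phi$ is strongly unstable: every neighbourhood of $\phi$ in $X$ contains initial data whose solutions blow up in finite time.*

### Previous proofs

Without a potential, strong instability is due to Berestycki and Cazenave [1], who combined invariant sets with Glassey's virial argument [6]. Zhang [12] and Le Coz [9] gave alternative proofs. For (1), Fukuizumi and Ohta [5] proved orbital instability when (H) is strict.

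The simplest proof of Theorem 1 known to me is Ohta's original one. Put

$$
\alpha=\frac{N(p-1)}2>2,\qquad
P(v)=\frac12\|\nabla v\|_2^2-\frac12\|xv\|_2^2-\frac\alpha2U(v),
$$

$$
\mathcal A=\{v\in X:\ \|v\|_2=\|\phi\|_2,\ U(v)>U(\phi),\ E(v)<E(\phi)\}.
$$

Besides the variational characterization of $\phi$, the invariance of $\mathcal A$ and the virial identity, that proof has three parts.

1. It proves $P(v)\le E(v)-E(\phi)$ on $\mathcal B=\mathcal A\cap\{P<0\}$. There are two cases, according to the size of $\|xv\|_2$. In the harder one, an auxiliary function and a chain of estimates reduce the claim to
$$
\alpha(\alpha-2)(\lambda-\lambda^{-1})^2\lambda^\alpha\le4(2\lambda^\alpha-\alpha\lambda^2+\alpha-2),\qquad 0<\lambda<1.
$$
This is proved with a second auxiliary function and Taylor's formula.
2. Since the estimate assumes a sign for $P$, a second continuity argument shows that $\mathcal B$ is invariant.
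3. A separate inspection of the graphs of $E(\phi^\lambda)$ and $P(\phi^\lambda)$ shows that $\phi^\lambda\in\mathcal B$ for $\lambda>1$.

Fukaya and Ohta [3, 4] carried this scheme over to two other equations, with longer computations in the first part. Ohta's short argument for a partial confinement [11] dilates only the unconfined variables, so it does not apply to (1).

### What is new

All three parts are replaced by the single identity (6) below. The proof needs no case distinction, no auxiliary scalar inequality and no second invariant set. It gives

$$
P(v)<E(v)-E(\phi)\qquad\text{for every }v\in\mathcal A, \tag{3}
$$

so in fact $\mathcal B=\mathcal A$.

I keep from [10] the set $\mathcal A$, the form of the estimate (3), and the idea of dilating $v$ to the level $U=U(\phi)$. No lemma of [10] is assumed. Section 2 contains the standard background, which both proofs use, and Section 3 contains the proof. Section 4 is a supplement on the equations of [3, 4].

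## 2. Standard background

**The Cauchy problem** (see [2, §§6.5, 9.2]). For $u_0\in X$, equation (1) has a unique maximal solution $u\in C([0,T_{\max}),X)$ with $u(0)=u_0$. If $T_{\max}<\infty$, then $\|u(t)\|_X\to\infty$ as $t\to T_{\max}$. The quantities $\|u(t)\|_2$ and $E(u(t))$ are conserved. The function $\|xu(t)\|_2^2$ is of class $C^2$ and satisfies the virial identity

$$
\frac{d^2}{dt^2}\|xu(t)\|_2^2=16P(u(t)). \tag{4}
$$

Applied to $u=e^{i\omega t}\phi$, this gives $P(\phi)=0$.

**Dilations.** For $v\in X$, the map $\lambda\mapsto v^\lambda$ is continuous from $(0,\infty)$ to $X$. A change of variables gives

$$
\|v^\lambda\|_2=\|v\|_2,\quad
\|\nabla v^\lambda\|_2=\lambda\|\nabla v\|_2,\quad
\|xv^\lambda\|_2=\lambda^{-1}\|xv\|_2,\quad
U(v^\lambda)=\lambda^\alpha U(v).
$$

Hence $\lambda\,\partial_\lambda E(v^\lambda)=2P(v^\lambda)$.

**The ground state is a minimizer.** Let

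$$
\Gamma=\{w\in X:\ \|w\|_2=\|\phi\|_2,\ U(w)=U(\phi)\}.
$$

Then

$$
E(w)\ge E(\phi)\qquad\text{for all }w\in\Gamma. \tag{5}
$$

This is well known (cf. [5, Lemma 3.1]) and does not involve (H). We include the usual proof.

Let $Q(v)=\|\nabla v\|_2^2+\|xv\|_2^2+\omega\|v\|_2^2$. Since $-\Delta+|x|^2\ge N>-\omega$, the function $Q^{1/2}$ is an equivalent Hilbert norm on $X$. The embedding $X\subset L^{p+1}$ is compact, so $Q$ has a minimizer $\psi$ on $\{U=U(\phi)\}$. Replacing $\psi$ by $|\psi|$, we may assume $\psi\ge0$.

The Euler–Lagrange equation is $(-\Delta+|x|^2+\omega)\psi=m\psi^p$, and testing with $\psi$ shows that $m>0$. Thus $m^{1/(p-1)}\psi$ solves (2). It is positive by elliptic regularity and the strong maximum principle, so it equals $\phi$. Since $U(\psi)=U(\phi)$, we get $\psi=\phi$. Finally, $E-\frac12Q$ is constant on $\Gamma$, which proves (5).

## 3. Proof of Theorem 1

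**Step 1: monotonicity.** For $w\in\Gamma$ and $\lambda>0$, define

$$
z_w(\lambda)=\frac{E(w^\lambda)-E(\phi)}{\lambda^2}
=\frac12\|\nabla w\|_2^2+\frac{\lambda^{-4}}2\|xw\|_2^2-\lambda^{\alpha-2}U(\phi)-\lambda^{-2}E(\phi).
$$

Only the first two terms depend on $w$, and the operation $z\mapsto(\lambda^5z')'$ annihilates both:

$$
\bigl(\lambda^5z_w'(\lambda)\bigr)'=\lambda\,\bigl[\,4E(\phi)-(\alpha^2-4)\lambda^\alpha U(\phi)\,\bigr]. \tag{6}
$$

The bracket is strictly decreasing in $\lambda$, because $\alpha>2$. To find its value at $\lambda=1$, take $w=\phi$. Since $P(\phi)=0$, we have

$$
z_\phi(1)=z_\phi'(1)=0,\qquad z_\phi''(1)=\partial_\lambda^2E(\phi^\lambda)\big|_{\lambda=1}. \tag{7}
$$

So the bracket at $\lambda=1$ equals $z_\phi''(1)$, which is nonpositive by (H). The bracket is therefore negative for $\lambda>1$, and

$$
\lambda^5z_w'(\lambda)\ \text{ is strictly decreasing on }[1,\infty),\text{ for every }w\in\Gamma. \tag{8}
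$$

**Step 2: the initial data.** By (7) and (8), $z_\phi'<0$ on $(1,\infty)$, and hence $z_\phi<0$ there. Thus $E(\phi^\lambda)<E(\phi)$, and so $\phi^\lambda\in\mathcal A$, for every $\lambda>1$.

**Step 3: the estimate (3).** Let $v\in\mathcal A$. Write $v=w^\mu$, where $\mu=(U(v)/U(\phi))^{1/\alpha}>1$ and $w=v^{1/\mu}\in\Gamma$. By (5) and $E(v)<E(\phi)$,

$$
z_w(1)\ge0>z_w(\mu).
$$

So $z_w'$ is negative somewhere in $(1,\mu)$, and by (8) it remains negative from there on. Therefore

$$
0>\frac{\mu^3}{2}\,z_w'(\mu)=P(v)-E(v)+E(\phi),
$$

which is (3).

**Step 4: blowup.** Let $u$ be a solution with $u(0)=u_0\in\mathcal A$. By the conservation laws and (5), $U(u(t))$ never equals $U(\phi)$. By continuity, $u(t)\in\mathcal A$ for all $t\in[0,T_{\max})$. Now (3) and (4) give

$$
\frac{d^2}{dt^2}\|xu(t)\|_2^2<16\bigl(E(u_0)-E(\phi)\bigr)<0 .
$$

A nonnegative function cannot satisfy this on $[0,\infty)$, so $T_{\max}<\infty$. By Step 2 this applies to $u_0=\phi^\lambda$ for every $\lambda>1$, and $\phi^\lambda\to\phi$ in $X$ as $\lambda\downarrow1$. ∎

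Because no sign condition on $P$ was needed, we also get a dichotomy.

**Corollary 2.** *Assume (H). Let $u_0\in X$ satisfy $\|u_0\|_2=\|\phi\|_2$ and $E(u_0)<E(\phi)$. Then the solution of (1) blows up in finite time if and only if $\|u_0\|_{p+1}>\|\phi\|_{p+1}$.*

*Proof.* If $U(u_0)>U(\phi)$, apply Step 4. Otherwise, (5) and continuity give $U(u(t))<U(\phi)$ for all $t$. Conservation of mass and energy then bounds $\|u(t)\|_X$, so $T_{\max}=\infty$. ∎

## 4. The same proof for two other equations

Ohta notes in [10] that the proof of his key lemma relies heavily on the harmonic potential. The argument above does not. In this section, consider $i\partial_tu=E'(u)$ in $H^1(\mathbb R^N)$, with

$$
E(v)=\tfrac12\|\nabla v\|_2^2-G(v)-U(v).
$$

Here $p$, $\alpha$ and $U$ are as before, $a>0$, and one of the following holds.

- **(a)** $G(v)=\frac a2\int|x|^{-\gamma}|v|^2\,dx$ with $0<\gamma<\min\{2,N\}$, and $\omega>-\inf\operatorname{spec}(-\Delta-a|x|^{-\gamma})$.
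- **(b)** $G(v)=\frac a{q+1}\|v\|_{q+1}^{q+1}$ with $1<q<1+4/N$, and $\omega>0$. In this case put $\gamma=N(q-1)/2$.

In both cases $G(v^\lambda)=\lambda^\gamma G(v)$ and $0<\gamma<2<\alpha$. Define

$$
S(v)=E(v)+\frac\omega2\|v\|_2^2,\qquad
K(v)=\langle S'(v),v\rangle,\qquad
P(v)=\frac12\partial_\lambda E(v^\lambda)\big|_{\lambda=1}.
$$

Let $\phi$ be a ground state, that is, a nonzero critical point of $S$ with least action. We use the following standard facts, recorded in [3, §§1–2] and [4, §§1–2].

- The Cauchy problem is locally well posed in $H^1$, with the blowup alternative and conservation of mass and energy.
- Solutions with data in $X$ remain in $X$ and satisfy (4).
- $P(\phi)=0$, and $\phi$ minimizes $S$ on $\{v\ne0:K(v)=0\}$.

**Theorem 3** (Fukaya and Ohta [3, Theorem 1.3], [4, Theorem 1.2]). *In cases (a) and (b), condition (H) implies that $e^{i\omega t}\phi$ is strongly unstable in $H^1$.*

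*Proof.* Let $J=S-\frac12K$. Then $J=\alpha U/N$ in case (a), and $J=(\gamma G+\alpha U)/N$ in case (b). For $v\neq0$, both $J(v^\lambda)$ and $J(\lambda v)$ increase strictly from $0$ to $\infty$ with $\lambda$. Define $\Gamma,\mathcal A\subset H^1$ as before, with $J$ in place of $U$.

We first check (5). If $w\in\Gamma$ and $E(w)<E(\phi)$, then $K(w)=2(S(w)-S(\phi))<0$. The quadratic part of $K$ is positive definite, so $K(\theta w)=0$ for some $\theta\in(0,1)$. Then $S(\theta w)=J(\theta w)<J(w)=S(\phi)$, a contradiction.

Next put $z_w(\lambda)=\lambda^{-2}(E(w^\lambda)-E(\phi))$ for $w\in\Gamma$. For any real $\kappa$,

$$
\lambda^{1+\kappa}\bigl(\lambda^{3-\kappa}z_w'\bigr)'
=-2\kappa E(\phi)-(\gamma-2)(\gamma-\kappa)G(w^\lambda)-(\alpha-2)(\alpha-\kappa)U(w^\lambda).
$$

Choose $\kappa=\gamma$ in case (a) and $\kappa=\alpha\gamma/2$ in case (b). The right side becomes $-2\kappa E(\phi)-cJ(w^\lambda)$, where respectively

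$$
c=\frac{N(\alpha-2)(\alpha-\gamma)}\alpha>0,\qquad c=\frac{N(\alpha-2)(2-\gamma)}2>0 .
$$

The right side is thus strictly decreasing in $\lambda$. Its value at $\lambda=1$ is independent of $w\in\Gamma$, so by (7) it equals $z_\phi''(1)\le0$. Hence (8) holds with $\lambda^{3-\kappa}$ in place of $\lambda^5$.

Steps 2–4 now apply with $J$ in place of $U$, where in Step 3 we choose $\mu>1$ so that $J(v^{1/\mu})=J(\phi)$. They show that $\phi^\lambda\in\mathcal A$ for $\lambda>1$, and that every solution starting in $\mathcal A\cap X$ blows up in finite time.

Finally, $\mathcal A$ is relatively open in $\{v\in H^1:\|v\|_2=\|\phi\|_2\}$, and the elements of $X$ are dense in that set. So $\phi$ lies in the $H^1$-closure of $\mathcal A\cap X$. ∎

## References

1. H. Berestycki and T. Cazenave, *Instabilité des états stationnaires dans les équations de Schrödinger et de Klein–Gordon non linéaires*, C. R. Acad. Sci. Paris Sér. I Math. **293** (1981), 489–492.
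2. T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.
3. N. Fukaya and M. Ohta, *Strong instability of standing waves for nonlinear Schrödinger equations with attractive inverse power potential*, Osaka J. Math. **56** (2019), 713–726; arXiv:1804.02127.
4. N. Fukaya and M. Ohta, *Strong instability of standing waves with negative energy for double power nonlinear Schrödinger equations*, SUT J. Math. **54** (2018), 131–143; arXiv:1806.01639.
5. R. Fukuizumi and M. Ohta, *Instability of standing waves for nonlinear Schrödinger equations with potentials*, Differential Integral Equations **16** (2003), 691–706.
6. R. T. Glassey, *On the blowing up of solutions to the Cauchy problem for nonlinear Schrödinger equations*, J. Math. Phys. **18** (1977), 1794–1797.
7. M. Hirose and M. Ohta, *Structure of positive radial solutions to scalar field equations with harmonic potential*, J. Differential Equations **178** (2002), 519–540.
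8. M. Hirose and M. Ohta, *Uniqueness of positive solutions to scalar field equations with harmonic potential*, Funkcial. Ekvac. **50** (2007), 67–100.
9. S. Le Coz, *A note on Berestycki–Cazenave's classical instability result for nonlinear Schrödinger equations*, Adv. Nonlinear Stud. **8** (2008), 455–463.
10. M. Ohta, *Strong instability of standing waves for nonlinear Schrödinger equations with harmonic potential*, Funkcial. Ekvac. **61** (2018), 135–143; arXiv:1604.06957.
11. M. Ohta, *Strong instability of standing waves for nonlinear Schrödinger equations with a partial confinement*, arXiv:1706.02100.
12. J. Zhang, *Cross-constrained variational problem and nonlinear Schrödinger equation*, in Foundations of Computational Mathematics (Hong Kong, 2000), World Scientific, 2002, 457–469.

Section and theorem numbers in [3, 4] refer to the arXiv versions.
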